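# Sharp Chaos Bound and Thermodynamic Stability of ModMax AdS Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when circular orbits around a ModMax anti-de Sitter (AdS) black hole violate the chaos bound $\lambda\le\kappa$, for probes of arbitrary mass, charge and angular momentum. A violating orbit exists if and only if $3q^2e^{-\eta}>r_+^2+r_+^4/l^2$, and we obtain the largest Lyapunov exponent in closed form. Violation forces the heat capacity to be positive, and we prove this implication for Reissner–Nordström (AdS) black holes in every dimension $d\ge4$. For $qe^{-\eta/2}<(2-\sqrt2)\,l/4$, the boundary of violation in thermal equilibrium is exactly the first-order transition line. We then test whether the link with stability is universal. For charged probes it singles out ModMax among causal duality-invariant theories. For null geodesics it holds in every electrodynamics with a concave constitutive relation. For timelike geodesics it fails in Born–Infeld theory by an arbitrarily large factor.

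## I. Introduction

Black holes carry temperature and entropy [1], and they undergo phase transitions. The heat capacity of a charged black hole changes sign at the Davies point [2]. In AdS space there is also a first-order transition between small and large black holes, which ends at a van der Waals critical point [3].

The instability of a circular orbit is measured by its Lyapunov exponent $\lambda$ [4]. Maldacena, Shenker and Stanford proved that quantum chaos obeys $\lambda\le2\pi T$ [5]. Hashimoto and Tanahashi found the analogous inequality $\lambda\le\kappa$ for particles near a horizon with surface gravity $\kappa$ [6]. This orbital inequality, which we call the chaos bound, can fail [7–9]. Its failure does not contradict the quantum theorem.

Guo, Lu, Mu and Wang proposed $\lambda$ as a probe of phase structure [10]. Its jump has critical exponent $1/2$, which is now understood to be inherited from the jump of the horizon radius [11]. Bezboruah, Awal and Phukon applied this programme to neutral probes of ModMax AdS black holes [12]. For sample parameters, they found that the chaos bound fails below a threshold radius lying in the stable small black hole branch. They suggested that stability may decide whether the bound holds.

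The closest results on this question are the following.

- Lei and Ge obtained the condition $Mr_+<2Q^2$ for violation by charged probes from a second-order near-horizon expansion [8]. This establishes sufficiency, but does not control orbits at a finite distance.
- Lei, Ge and Dalui found numerically that asymptotically flat Reissner–Nordström (RN) black holes in $d=4,5,6$ violate the bound only in the stable phase. They left the universality of this link open [13].
- Ref. [14] proved that, in flat RN, massive orbits outside the photon sphere have a smaller exponent than the photon sphere. Gallo and Mädler bounded the photon-sphere exponent by quantities other than $\kappa$ [15].
- Zeng, Xie, Yang and Liu found numerically that the link fails in a five-dimensional higher-curvature theory [16].

In this paper we prove the link for all probes and all parameters of the ModMax AdS family, and find how far it extends within Einstein gravity. Sections II and III review the exponent and the background. Section IV gives the exact criterion and its extension to higher dimensions. Section V relates it to the phase transition, Section VI treats general nonlinear electrodynamics, and Section VII concludes.

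## II. Review of Lyapunov exponents

We consider the metric $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ with a radial electric field $E=-\Phi'>0$. Primes denote derivatives with respect to $r$. The horizon $r_+$ is non-extremal, so $\kappa=f'(r_+)/2=2\pi T>0$.

A probe of mass $m\ge0$, charge $e$ and angular momentum $L$ evolves in coordinate time with the Hamiltonian

$$
\mathcal H=e\Phi+\sqrt{W^2+f^2p_r^2},\qquad W=\sqrt{f\,(m^2+L^2/r^2)} . \tag{1}
$$

Circular orbits satisfy $W'=eE$. Linearizing about one and eliminating $e$ gives

$$
\lambda^2=-\frac{f^2}{W}\Big(W''+\frac{\gamma}{r}W'\Big),\qquad \gamma=-\frac{rE'}{E}. \tag{2}
$$

The orbit is unstable when $\lambda^2>0$. Let $\sigma=L^2/(L^2+m^2r^2)\in[0,1]$ be its squared speed relative to a static observer. Using $W'/W=f'/2f-\sigma/r$ and $r\sigma'=-2\sigma(1-\sigma)$, we recover the formula of Refs. [8,13],

$$
\lambda^2=\frac{f'^2}{4}-\frac{ff''}{2}+\Big(\sigma-\frac\gamma2\Big)\frac{ff'}{r}+\sigma(\sigma+\gamma-3)\frac{f^2}{r^2}. \tag{3}
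$$

Every pair $(r,\sigma)$ with $r>r_+$ is realized by a suitable charge $e$.

Write $\bar\lambda^2(r)$ for the massless value $\sigma=1$. Then $\bar\lambda^2(r_+)=\kappa^2$ and

$$
\lambda^2=\bar\lambda^2(r)-(1-\sigma)\Big[\frac{ff'}{r}+(\sigma+\gamma-2)\frac{f^2}{r^2}\Big]. \tag{4}
$$

A decomposition of this type was used for flat RN in Ref. [14].

For geodesics, $e=0$, the orbit condition becomes $\sigma=rf'/2f$, and Eq. (3) reduces to

$$
\lambda^2=f'^2-\frac{3ff'}{2r}-\frac{ff''}{2}. \tag{5}
$$

## III. ModMax AdS black hole background

The action is $\frac1{16\pi}\int d^4x\sqrt{-g}\,(R+6/l^2+4\mathcal L)$, with the ModMax Lagrangian [17]

$$
\mathcal L=\mathcal S\cosh\eta+\sqrt{\mathcal S^2+\mathcal P^2}\,\sinh\eta,\qquad
\mathcal S=\tfrac12(\mathbf E^2-\mathbf B^2),\quad \mathcal P=\mathbf E\cdot\mathbf B .
$$

The black hole of electric charge $q>0$ has $E=qe^{-\eta}/r^2$, so that $\gamma=2$. Its metric function is [12,18]

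$$
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{l^2},\qquad Q=qe^{-\eta/2}. \tag{6}
$$

The flat case $l=\infty$ is allowed except where we discuss the first-order transition. With $u=Q^2/r_+^2$ and $v=r_+^2/l^2$,

$$
M=\frac{r_+}{2}(1+u+v),\qquad \kappa=\frac{1-u+3v}{2r_+},\qquad \frac{d\kappa}{dr_+}=\frac{3u+3v-1}{2r_+^2}. \tag{7}
$$

The heat capacity $C_q$ at fixed charge has the sign of $d\kappa/dr_+$. The small branch extends from extremality to the first zero of this derivative, if there is one.

The function $r^3f'/2=r^4/l^2+Mr-Q^2$ is increasing and is positive at $r_+$. Hence $f'>0$ throughout the exterior.

For $Q<l/6$, small and large black holes of radii $r_s<r_l$ coexist at a temperature $T_p$ [3]. The coexistence line is known in closed form, and we recall it with $l=1$. The free energy is $F=(r_+-r_+^3+3Q^2/r_+)/4$. Put $\Pi=r_sr_l$ and $Y=r_s^2+r_sr_l+r_l^2$.

Equality of free energies gives $Y=1-3Q^2/\Pi$, and equality of temperatures gives $Q^2Y=\Pi^2-3\Pi^3$. Eliminating $Y$ yields

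$$(\Pi^2-Q^2)(3\Pi^2-\Pi+3Q^2)=0 .$$

The second factor forces $Y=3\Pi$, that is, $r_s=r_l$. Therefore

$$
r_sr_l=Q,\qquad r_s^2+4r_sr_l+r_l^2=1,\qquad T_p=\frac{\sqrt{1-2Q}}{\pi}. \tag{8}
$$

## IV. Violation of the chaos bound

### A. Arbitrary probes

Let $\lambda_{\max}$ be the supremum of $\lambda$ over all unstable circular orbits of all probes, and define

$$
r_*^2=\frac{l^2}{2}\Big(\sqrt{1+12q^2e^{-\eta}/l^2}-1\Big). \tag{9}
$$

**Result 1.** *If $r_+\ge r_*$, every unstable circular orbit has $\lambda<\kappa$, and $\lambda_{\max}=\kappa$. If $r_+<r_*$, then*

$$
\lambda_{\max}^2=\frac{M^4(2Q^2-M^2)}{32\,Q^8}+\frac{3M^2-2Q^2}{2Q^2l^2}>\kappa^2 . \tag{10}
$$

*This value is attained by a massless probe at $r=2Q^2/M$ and is approached by massive probes. Every black hole with $r_+<r_*$ lies on the small branch and has $C_q>0$.*

Since $\gamma=2$ and $f'>0$, Eq. (4) gives $\lambda^2\le\bar\lambda^2(r)$, with equality only for $\sigma=1$. Here $\bar\lambda^2=f'^2/4-ff''/2$, so

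$$
\frac{d\bar\lambda^2}{dr}=-\frac12ff'''=\frac{6f}{r^5}\,(2Q^2-Mr). \tag{11}
$$

If $Mr_+\ge2Q^2$, then $\bar\lambda^2$ decreases strictly from its horizon value $\kappa^2$. Otherwise it increases strictly up to $r=2Q^2/M$ and decreases afterwards. By Eq. (7), the second case is

$$
3u>1+v, \tag{12}
$$

which is equivalent to $r_+<r_*$.

At $r=2Q^2/M$, put $\zeta=Q^2/r^2=M^2/4Q^2$ and $V=r^2/l^2$. Then

$$f=1-3\zeta+V,\qquad rf'=2(\zeta+V),\qquad r^2f''=2(V-\zeta).$$

Thus $r^2\bar\lambda^2=\zeta(1-2\zeta)+V(6\zeta-1)$, which is Eq. (10). Massive probes approach this value as $\sigma\to1$.

Finally, Eq. (12) implies $3u+3v>1$ at $r_+$ and at every smaller horizon radius. So $C_q>0$, and no spinodal point separates the black hole from extremality. This proves Result 1.

The near-horizon condition of Ref. [8] is therefore exact. For $Q=l=1$, Eq. (9) gives $M=2/r_*\approx1.75225$, the value quoted there. For $l=\infty$, $r_*=\sqrt3\,Q$ is the Davies radius, which proves the coincidence observed in Ref. [13].

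The parameter $\eta$ enters only through $Q$. Increasing it lowers $r_*$ by screening the charge.

### B. Massless and massive particles

We next fix the probe and vary the black hole, as in Ref. [12].

**Result 2.** *Fix $q$, $\eta$ and $l$. For a given massless probe of any charge, $\lambda-\kappa$ changes sign at most once as $r_+$ increases, from positive to negative. For null geodesics it changes sign exactly once, at a radius $r_0<r_*$. No timelike geodesic violates the bound when $r_+\ge r_0$.*

For a massless probe the orbit condition is

$$h(r)\equiv r^2\big(\sqrt f/r\big)'=\frac{e\,q\,\exp(-\eta)}{L},$$

and Eq. (2) reads $\bar\lambda^2=-f^{3/2}h'/r$. By Eq. (11), the set where $\bar\lambda^2>0$ is a single interval starting at $r_+$. On it $h$ decreases, so the unstable orbit $r_c$ is unique whenever it exists.

Moreover,

$$\partial_Mh=-r^2\big(r^{-2}f^{-1/2}\big)'>0 .$$

Hence $r_c$ increases with $M$, as does $r_+$. Integrating Eq. (11) gives

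$$
\lambda^2-\kappa^2=6\,\big(2Q^2\langle r^{-1}\rangle-M\big)\int_{r_+}^{r_c}\frac{f\,dr}{r^4}, \tag{13}
$$

where $\langle\cdot\rangle$ is the average over $[r_+,r_c]$ with weight $f/r^4$.

For $M_2>M_1$, the ratio of weights is

$$\frac{f_2}{f_1}=1-\frac{2(M_2-M_1)}{rf_1},$$

which increases with $r$. Both endpoints of the interval also move outward. The normalized weight therefore shifts to larger $r$, and $\langle r^{-1}\rangle$ decreases. The bracket in Eq. (13) is thus strictly decreasing in $M$, which proves the first statement.

Null geodesics circle at $r_\gamma=\frac12\big(3M+\sqrt{9M^2-8Q^2}\big)$, with

$$\lambda^2=\frac{f(r_\gamma)}{r_\gamma^2}\Big(1-\frac{2Q^2}{r_\gamma^2}\Big).$$

Equation (7) gives $M\ge Q$, so $r_\gamma\ge2Q$. The extremal horizon has $r_+\le Q$, so $\lambda$ stays positive as $\kappa\to0$. At $r_+=r_*$, Result 1 gives $\lambda<\kappa$. There is therefore exactly one crossing.

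Timelike geodesics lie at $r>r_\gamma\ge2Q\ge2Q^2/M$, where $\bar\lambda^2$ decreases. Hence $\lambda^2<\bar\lambda^2(r)<\bar\lambda^2(r_\gamma)$. This extends the inequality of Ref. [14] to AdS and completes the proof.

For the example $q=0.08\,l$, $\eta=0.5$ of Ref. [12], Eq. (9) gives $r_*\approx0.1073\,l$. This lies between the geodesic threshold $0.0879\,l$ and the spinodal radius $0.1099\,l$ reported there.

### C. Higher dimensions

In $d=n+3$ dimensions, the RN-AdS solution has

$$f=1-\frac{\mu}{r^n}+\frac{Q^2}{r^{2n}}+\frac{r^2}{l^2},\qquad \gamma=n+1 .$$

We now set $u=Q^2/r_+^{2n}$, so that $\mu=r_+^n(1+u+v)$.

**Result 3.** *For every $d\ge4$ and $0<l\le\infty$, a violation by any probe requires $(2d-5)u>1+v$. It therefore occurs only on the small branch, with $C_q>0$.*

As before, $r^{2n+1}f'$ is increasing, so $f'>0$ and Eq. (4) gives $\lambda^2\le\bar\lambda^2$. Define

$$
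K=\tfrac12rf'-f=-1+\frac{(n+2)\mu}{2r^n}-\frac{(n+1)Q^2}{r^{2n}},
$$

$$
J=-rK'-(n-2)K=n-2+\frac{(n+2)\mu}{r^n}-\frac{(n+1)(n+2)Q^2}{r^{2n}} .
$$

Equation (3) becomes $r^2\bar\lambda^2=K^2+fJ$. Differentiating, and using $rf'-2f=2K$ and $rK'+J=-(n-2)K$, we find

$$
r^3\frac{d\bar\lambda^2}{dr}=-2(n-1)K^2-\frac{n(n+2)f}{r^{2n}}\Big[\mu r^n-2(n+1)Q^2\Big]. \tag{14}
$$

If $(2n+1)u\le1+v$, the square bracket is positive for all $r>r_+$, and so $\lambda<\kappa$. On the other hand,

$$2r_+^2\,\frac{d\kappa}{dr_+}=n\,[(2n+1)u-1]+(n+2)v .$$

This is positive, at $r_+$ and at all smaller radii, whenever $(2n+1)u>1+v$. The numerical finding of Ref. [13] is thus proved in all dimensions and extended to AdS.

## V. Chaos bound and the phase transition

We return to four dimensions and consider the black hole of lowest free energy at temperature $T$. By Eqs. (7) and (9), the threshold radius has temperature

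$$T_*=\frac{1+4r_*^2/l^2}{6\pi r_*}.$$

**Result 4.** *Let $Q_1=(2-\sqrt2)\,l/4$. The equilibrium black hole admits a violating orbit if and only if*

$$
T<T_p\quad(Q\le Q_1),\qquad\qquad T<T_*\quad(Q\ge Q_1). \tag{15}
$$

Set $l=1$. For $Q\ge1/6$ the temperature is monotonic in $r_+$, and the claim follows from Result 1.

For $Q<1/6$ the large phase never violates the bound, so we need only compare $r_s$ with $r_*$. By Eq. (8), the condition $3Q^2>r_s^2+r_s^4$ becomes

$$3r_l^2>1+r_s^2=2r_s^2+4r_sr_l+r_l^2 .$$

In terms of $\rho=r_s/r_l$, this says $\rho<\sqrt2-1$. Since $Q=\rho/(1+4\rho+\rho^2)$ increases on $0<\rho<1$, it is equivalent to $Q<Q_1$.

Hence for $Q<Q_1$ the whole equilibrium small phase violates the bound. For $Q_1<Q<1/6$ the threshold is reached at $T_*<T_p$. This proves Eq. (15).

The range $Q<Q_1$ covers about 88% of the charges for which a transition exists. In this range

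$$\Theta=\frac{\lambda_{\max}}{\kappa}-1$$

vanishes identically in the large phase, is positive in the small phase, and jumps at $T_p$. Unlike the difference $\Delta\lambda$ of Refs. [10,12], it is an order parameter defined on each equilibrium state separately. It does not detect the transition for $Q_1<Q<l/6$.

## VI. Beyond ModMax electrodynamics

Now let $\mathcal L$ be a general parity-invariant nonlinear electrodynamics; see Ref. [19] for the black holes of the causal theories. Its electrostatics is described by a nondecreasing function $E(D)$, with $E(0)=0$ and $D=q/r^2$. The energy function is $H(D)=\int_0^DE\,dD$.

The Einstein equations give

$$
g\equiv(rf)'=1+\frac{3r^2}{l^2}-2r^2H,\qquad
a\equiv f-\tfrac12r^2f''=g-\tfrac12rg'=1-2qE . \tag{16}
$$

Since $H\le DE$, the function $g$ is nondecreasing. Any zero of $f$ at which $g>0$ is therefore the outer horizon. With a subscript $+$ denoting horizon values,

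$$
\kappa=\frac{g_+}{2r_+},\qquad \frac{d\kappa}{dr_+}=\frac{g_+-2a_+}{2r_+^2}. \tag{17}
$$

Negative heat capacity thus means $g_+<2a_+$.

### A. Charged particles

Consider a small wave travelling perpendicular to the background field and polarized along it. It sees permittivity $dD/dE$ and inverse permeability $D/E$. Its squared speed is therefore

$$\frac DE\frac{dE}{dD}=\frac\gamma2 ,$$

so causality requires $\gamma\le2$.

**Result 5.** *Let $E(D)$ be continuously differentiable and positive for $D>0$, with $0\le\gamma\le2$, and fix $l$. All probes obey the chaos bound around all black holes with $C_q<0$ if and only if $E/D$ is constant. Among causal duality-invariant theories, this holds only for ModMax, including its Maxwell limit.*

If $E/D$ is constant, the metric has the form (6) and Result 1 applies.

Otherwise $\gamma<2$ at some value $D_*$. Choose $q=D_*r_+^2$ with $r_+$ small. Then $g_+$ and $a_+$ are both $1+O(r_+^2)$, so $T>0$ and $C_q<0$. The near-horizon expansion of Eq. (3), known from Ref. [8], is

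$$
\lambda^2-\kappa^2=4\kappa^2\Big(\sigma-\frac{\gamma_+}{2}\Big)\frac{r-r_+}{r_+}+o(r-r_+). \tag{18}
$$

Any orbit sufficiently near the horizon with fixed $\sigma\in(\gamma_+/2,1)$ violates the bound. These are the massive probes that move faster than the wave just described.

Finally, a causal duality-invariant Lagrangian is uniquely determined by its restriction to purely electric fields, and the restriction $e^\eta E^2/2$ gives ModMax [20]. This proves the last statement.

### B. Massless neutral particles

Null geodesics of the spacetime metric behave quite differently.

**Result 6.** *Let $E(D)$ be continuous, nondecreasing and concave, and let $0<l\le\infty$. A black hole with $T>0$ and $dT/dr_+\le0$ has exactly one photon sphere, and its exponent satisfies $\lambda<\kappa$.*

The hypothesis covers Maxwell, ModMax and Born–Infeld theory. It also covers every electrostatic Lagrangian that is a series in $E^2$ with nonnegative coefficients, since $D(E)$ is then convex.

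*Representation of the metric.* Set $r_+=1$ and $z=1/r^2$. By Eq. (17), $0<g_+\le2a_+$. By Eq. (16), $a$ is a convex nonincreasing function of $z\in[0,1]$, and

$$zg=\frac3{l^2}+\int_0^z a\,dz .$$

Convexity allows us to write

$$a=a_++\int_{(0,1]}\max(\xi-z,0)\,d\omega(\xi)$$

with a positive measure $\omega$. Let $\nu$ be the measure $\xi^2d\omega/2a_+$ together with a point mass $3/(l^2a_+)$ at $\xi=0$. Its total mass $p$ satisfies $g_+=a_+(1+p)$, so $0\le p\le1$.

Put $s=\min(1,\sqrt{z/\xi})$, with $s=1$ at $\xi=0$, and define

$$
X=\int2s^2(1-s^2)\,d\nu,\qquad Z=\int s^2(2-s^2)\,d\nu,\qquad U=\int s^2(1-s)^2\,d\nu .
$$

Then

$$
za=a_+(z+X),\qquad zg=a_+(z+Z). \tag{19}
$$

*Location of the photon sphere.* Photon spheres are the zeros of $2f-rf'=3f-g$. Equation (16) gives $[r(3f-g)]'=2a\ge2a_+>0$, so there is exactly one. Integrating from the horizon,

$$
r(3f-g)=-g_++2\int_1^ra\,dr=a_+\big(2r+4r^3U-3-p\big). \tag{20}
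$$

Since $U\ge0$, the photon sphere has $r\le2$.

Since $X\le p/2$, we also have $a\le a_+(1+pr^2/2)$. At $r=3/2$ the middle expression in Eq. (20) is then at most $-5pa_+/24\le0$. The photon sphere therefore lies in $3/2\le r\le2$.

*Estimate of the exponent.* At the photon sphere, Eq. (5) gives

$$\lambda^2=\frac{fa}{r^2}=\frac{a_+^2r^2}{3}(z+X)(z+Z),$$

while $\kappa=a_+(1+p)/2$. The arithmetic–geometric mean inequality, applied to $3(z+X)$ and $2(z+Z)$, yields

$$
\frac\lambda\kappa\le\frac{r\,(5z+3X+2Z)}{3\sqrt2\,(1+p)} . \tag{21}
$$

Now

$$3X+2Z-6U=\int(4s^2+12s^3-14s^4)\,d\nu .$$

On $[0,1]$ this polynomial has its maximum at $s=(9+\sqrt{193})/28$, where it equals $2.976\ldots<2.98$. Equation (20) gives $U=(3+p-2r)/4r^3$ at the photon sphere. The numerator in Eq. (21) is therefore at most

$$
G(r,p)=\frac2r+\frac{9+3p}{2r^2}+2.98\,p\,r .
$$

The function $G-3\sqrt2(1+p)$ is convex in $r$ and affine in $p$. It suffices to check that it is negative at the four corners of $[3/2,2]\times[0,1]$:

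| | $G(3/2,p)$ | $G(2,p)$ | $3\sqrt2\,(1+p)$ |
|---|---|---|---|
| $p=0$ | $10/3$ | $17/8$ | $4.242\ldots$ |
| $p=1$ | $8.47$ | $8.46$ | $8.485\ldots$ |

Hence $\lambda<\kappa$, which proves Result 6.

The inequality is nearly optimal. Take $l=\infty$ and $E=\min(D,D_0)$ at the Davies point, so that $\nu$ is a unit point mass. Choose its position so that $s=4/5$ at the photon sphere. Equation (20) becomes $2r+0.1024\,r^3=4$, giving $r\approx1.733$ and $\lambda/\kappa\approx0.978$.

### C. Massive neutral particles

Result 6 does not extend to timelike geodesics. The counterexample is Born–Infeld theory, $E=D/\sqrt{1+D^2/b^2}$, whose exponents were used to probe phase transitions in Ref. [21].

**Result 7.** *For every $b>0$ and $0<l\le\infty$, the ratio $\lambda/\kappa$ is unbounded over the timelike circular geodesics of Born–Infeld black holes with $T>0$ and $C_q<0$.*

Choose the unit of length so that $2b^2=1$. Write $\sqrt2\,q=1-\delta$ and $c=1+3/l^2$. Equation (16) gives

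$$
g=1+cr^2-\sqrt{r^4+(1-\delta)^2},\qquad a=1-\frac{(1-\delta)^2}{\sqrt{r^4+(1-\delta)^2}} . \tag{22}
$$

Take $r_+^2=\delta/2c$ with $\delta>0$ small. Then

$$g_+=\tfrac32\delta+O(\delta^2),\qquad a_+=\delta+O(\delta^2).$$

By Eq. (17), $T>0$, $C_q<0$ and $\kappa=O(\delta^{1/2})$.

As $\delta\to0$, the function $f=r^{-1}\int_{r_+}^rg\,dr$ converges with its derivatives, on compact subsets of $r>0$, to

$$
f_0=\frac1r\int_0^r\big(1+cx^2-\sqrt{1+x^4}\big)\,dx=\frac c3r^2-\frac{r^4}{10}+O(r^8).
$$

For this limit, $\sigma=rf_0'/2f_0=1-3r^2/10c+O(r^4)$. Circular geodesics at small $r$ are therefore timelike.

For a function $f=Ar^2+Br^4$, the $A^2$ and $AB$ terms in Eq. (5) cancel, leaving $4B^2r^6$. Hence

$$
\lambda^2=\frac{r^6}{25}+O(r^8). \tag{23}
$$

Fix a small radius at which $0<\sigma<1$ and $\lambda^2>0$ for $f_0$. By continuity, for all sufficiently small $\delta$ the black hole has an unstable timelike circular geodesic at that radius, with $\lambda$ bounded away from zero. Since $\kappa\to0$, Result 7 follows.

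By Result 6, the photon spheres of these same black holes obey the bound. The ordering of timelike and null exponents found in Section IV B is thus reversed.

## VII. Conclusion and discussion

We have replaced the numerical thresholds of Ref. [12] by a necessary and sufficient condition, $r_+<r_*$, valid for all probes and all values of $q$, $\eta$ and $l$. Where the chaos bound fails, Eq. (10) is its optimal replacement. Violation implies positive heat capacity, both for ModMax and for RN-AdS black holes in any dimension. For $Q<Q_1$, the onset of violation in equilibrium coincides with the first-order transition.

Stability alone does not control the bound. In four-dimensional Einstein gravity with nonlinear electrodynamics, the statement that negative heat capacity enforces $\lambda\le\kappa$ depends on the probe:

- For charged probes in a causal theory, it holds exactly when the electrostatic response is linear.
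- For null geodesics, it holds whenever that response is concave.
- For timelike geodesics, it already fails in Born–Infeld theory, without the higher-curvature terms of Ref. [16].

Our results concern static, spherically symmetric, electrically charged black holes with nonpositive cosmological constant. We have bounded the thresholds of individual massive probes but have not proved that each is unique. That question and the extension to rotating black holes remain open here.

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973); S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] P. C. W. Davies, Proc. Roy. Soc. Lond. A **353**, 499 (1977).

[3] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **60**, 064018 (1999); D. Kubizňák and R. B. Mann, JHEP **07**, 033 (2012); E. Spallucci and A. Smailagic, Phys. Lett. B **723**, 436 (2013).

[4] V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. D **79**, 064016 (2009).

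[5] J. Maldacena, S. H. Shenker and D. Stanford, JHEP **08**, 106 (2016).

[6] K. Hashimoto and N. Tanahashi, Phys. Rev. D **95**, 024007 (2017).

[7] Q.-Q. Zhao, Y.-Z. Li and H. Lü, Phys. Rev. D **98**, 124001 (2018).

[8] Y.-Q. Lei and X.-H. Ge, Phys. Rev. D **105**, 084011 (2022), arXiv:2111.06089.

[9] T. V. Targema, K. Bamba and U. Zafar, arXiv:2605.26829.

[10] X. Guo, Y. Lu, B. Mu and P. Wang, JHEP **08**, 153 (2022).

[11] B. Shukla, "Classical and Quantum Chaos from Foundations to Holography," arXiv:2608.19131, Sec. 6.6.

[12] G. Bezboruah, M. B. Awal and P. Phukon, "Lyapunov Exponents, Phase Transitions, and Chaos Bound of ModMax AdS Black Holes," arXiv:2508.07832.

[13] Y.-Q. Lei, X.-H. Ge and S. Dalui, Phys. Lett. B **856**, 138929 (2024), arXiv:2404.18193.

[14] "A photon-sphere bound on the Lyapunov exponents of circular orbits in Reissner-Nordström spacetime," arXiv:2612.40594.

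[15] E. Gallo and T. Mädler, arXiv:2412.10328.

[16] J. Zeng, H. Xie, S.-J. Yang and Y.-X. Liu, arXiv:2612.48224.

[17] I. Bandos, K. Lechner, D. Sorokin and P. K. Townsend, Phys. Rev. D **102**, 121703 (2020).

[18] D. Flores-Alfonso, B. A. González-Morales, R. Linares and M. Maceda, Phys. Lett. B **812**, 136011 (2021).

[19] J. G. Russo and P. K. Townsend, "Black holes and causal nonlinear electrodynamics," arXiv:2601.07789.

[20] J. G. Russo and P. K. Townsend, "Causal Self-Dual Electrodynamics," arXiv:2401.06707.

[21] S. Yang, J. Tao, B. Mu and A. He, JCAP **07**, 045 (2023), arXiv:2304.01877.
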